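\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\group}{\Sigma\mathrm{Aut}}
\newcommand{\pgroup}{\mathrm{P}\Sigma\mathrm{Aut}}
\newcommand{\tX}{\widetilde{X}}

\begin{document}

\title[Rooted trees, tori, and BNSR-invariants]{Rooted trees, tori, and the BNSR-invariants of symmetric automorphism groups}
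\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zaremsky's theorem that the positive and negative characters of the pure symmetric automorphism group $\pgroup_n$ of $F_n$ lie in $\Sigma^{n-2}\setminus\Sigma^{n-1}$. The standard classifying space of this group is a union of tori, one for each rooted tree on $n$ labeled vertices. We order the tori so that each contributes either a piece that can be rotated or a single $(n-1)$-cell, and both halves of the theorem follow from this. The same argument recovers the result of Ershov and Zaremsky that $\Sigma^{n-2}(\pgroup_n)$ is dense and $\Sigma^{n-1}(\pgroup_n)$ is empty.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

To a group $G$ of type $\F_m$, the work of Bieri, Neumann, Strebel and Renz \cite{bns87,br88,renz88} associates an open subset $\Sigma^m(G)$ of its character sphere $S(G)$. This BNSR-invariant decides which subgroups between $G'$ and $G$ are again of type $\F_m$. For large $m$, the hard step in showing that a character class belongs to $\Sigma^m(G)$ is usually a proof that some auxiliary complex is highly connected.

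Here we treat a case where that step can be avoided. Let $\group_n$ be the group of \emph{symmetric} automorphisms of the free group $F_n$, meaning those that permute the conjugacy classes of the basis elements. Its \emph{pure} subgroup $\pgroup_n$ fixes each of these classes. A character of $\pgroup_n$ is \emph{positive} (\emph{negative}) if it is positive (negative) on all the standard generators. Orlandi-Korner \cite{ok00} determined $\Sigma^1(\pgroup_n)$, and for the higher invariants Zaremsky \cite{zar18} proved the following two theorems.

\begin{thmA}
Let $n\ge2$. The class of every positive or negative character of $\pgroup_n$ belongs to $\Sigma^{n-2}(\pgroup_n)$ and not to $\Sigma^{n-1}(\pgroup_n)$.
\end{thmA}

\begin{thmB}
Let $n\ge2$. Then $\Sigma^{n-2}(\group_n)$ is the whole sphere $S(\group_n)=S^0$, while $\Sigma^{n-1}(\group_n)$ is empty. Consequently $\group_n'$ has type $\F_{n-2}$ and fails to have type $\F_{n-1}$.
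\end{thmB}

The proof in \cite{zar18} uses Morse theory on a based version of Collins's contractible complex of cactus graphs \cite{col89}. The ascending links are reduced to a complex of ideal edges, which is then analyzed by a double induction and a strengthened nerve lemma. Ershov and Zaremsky \cite{ez25} later showed that $\Sigma^{n-2}(\pgroup_n)$ is dense and $\Sigma^{n-1}(\pgroup_n)$ is empty. For density they use a criterion of Meier, Meinert and VanWyk \cite{mmv98}, together with McCullough--Miller space \cite{mm96} and connectivity properties of Whitehead posets (see \cite{bmmm01}). For emptiness they use the Euler characteristic computed in \cite{mm04}. Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez \cite{aem26} extended this approach to many other groups, again in terms of the connectivity of an auxiliary complex.

Our purpose is to give a simpler proof. Like the earlier ones, it starts from a known contractible complex, in our case the universal cover of the space $X$ of based cactus graphs. In Griffin's coordinates \cite{gri13}, $X$ is a union of $(n-1)$-tori indexed by rooted trees. The new ingredient is an ordering of these tori (Proposition~\ref{prop:shelling}). Up to a certain point in the order, the part that each torus adds is invariant under a circle of translations, and these rotations combine to push the whole union upward. Each remaining torus adds one $(n-1)$-cell. Such cells are not needed to fill spheres of dimension at most $n-3$, which gives the first half of Theorem~A. The boundary of the first such cell cannot be filled without it, which gives the second half. No links, nerves or posets have to be examined.

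Two ideas are borrowed. The ordering was suggested by Kozlov's shelling of the simplicial complex of directed forests \cite{koz99}, which also singles out one vertex. Pushing a complex upward by a homotopy is the idea behind the $\Sigma$-criterion of Bieri and Renz \cite{br88,renz88}, and behind Farber's notion of a movable set (see \cite{fgs10}).

Section~\ref{sec:invs} contains background and two elementary lemmas about pushing. Sections~\ref{sec:gps} and~\ref{sec:space} describe the groups and the space $X$. In Section~\ref{sec:shelling} we order the tori and prove Theorem~A, in fact for a dense set of characters. Theorem~B is deduced in Section~\ref{sec:B}.

\section{BNSR-invariants and rising complexes}\label{sec:invs}

\subsection{BNSR-invariants}

A group has \emph{type $\F_m$} if it has a classifying space with finite $m$-skeleton. A \emph{character} of $G$ is a homomorphism $\chi\colon G\to\R$, and $S(G)$ consists of the classes $[\chi]$ of non-zero characters up to positive scaling.

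\begin{definition}[BNSR-invariants]\label{def:sigma}
Suppose that $G$ acts cellularly, properly and cocompactly on an $(m-1)$-connected CW-complex $Y$. Given $\chi\ne0$, choose a \emph{height function}, that is, a continuous map $h\colon Y\to\R$ with $h(g.y)=\chi(g)+h(y)$, and put $Y_{\ge t}=h^{-1}([t,\infty))$. Then $[\chi]\in\Sigma^m(G)$ if for every $t$ there is $s\le t$ such that every map $S^k\to Y_{\ge t}$ with $0\le k\le m-1$ is null-homotopic in $Y_{\ge s}$.
\end{definition}

Such a $Y$ exists when $G$ has type $\F_m$, and the condition does not depend on $Y$ or $h$; see \cite{renz88} and \cite[Definition~8.1]{bux04}. The next two facts are needed only for the consequences of Theorem~A.

\begin{cit}[\cite{bns87,br88,renz88}]\label{cit:sigma}
Let $G$ have type $\F_m$. Then $\Sigma^m(G)$ is open in $S(G)$, and it equals $S(G)$ exactly when $G'$ has type $\F_m$.
\end{cit}

\subsection{Rising complexes}

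In this subsection $X$ is any finite connected CW-complex, $G=\pi_1(X)$, and $h$ is a height function on the universal cover $\tX$ for a character $\chi\ne0$. The \emph{gain} of a path in $X$ is the change in $h$ along any of its lifts. Gain is additive under concatenation and continuous in families of paths.

\begin{definition}[Rising]
A subcomplex $A\subseteq X$ \emph{rises} if there is a homotopy $A\times[0,1]\to A$, starting at the identity, in which the track of every point has positive gain.
\end{definition}

\begin{lemma}[Pushing]\label{lem:push}
Suppose that $A$ rises, and let $Y$ be its preimage in $\tX$.
\begin{enumerate}
\item There is $d\ge0$ such that, for every $t$, every compact subset of $Y$ can be homotoped within $Y$ into $Y_{\ge t}$, with no point ever falling more than $d$ below its initial height.
\item If $Y$ is $(m-1)$-connected, then $[\chi]\in\Sigma^m(G)$.
\end{enumerate}
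\end{lemma}

\begin{proof}
Since $A$ is compact, there are $\varepsilon>0$ and $d\ge0$ such that every track gains at least $\varepsilon$, and every initial segment of a track gains at least $-d$. Lift the homotopy to one of $Y$ starting at the identity, and run it sufficiently many times in succession. This proves (1).

For (2), take a map $S^k\to Y_{\ge t}$ with $k\le m-1$, extend it to a disk in $Y$, and use (1) to push the disk into $Y_{\ge t}$. The sphere stays in $Y_{\ge t-d}$ throughout, so it is null-homotopic there.
\end{proof}

The second lemma is a relative version of the familiar fact that a character that does not vanish on the center lies in every $\Sigma^m$ that is defined.

\begin{lemma}[Rotation]\label{lem:rotate}
Let $A\subseteq B$ be subcomplexes of $X$, where $A$ rises and may be empty. Suppose that $\rho$ is a continuous action of $\R/\Z$ on $B\setminus A$, and that for some constant $a\ne0$ the path $(\rho_{su}(x))_{0\le s\le1}$ has gain $au$ for all $x\in B\setminus A$ and $u\in\R$. Then $B$ rises.
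\end{lemma}

\begin{proof}
Extend the given homotopy of $A$ to a homotopy $H$ of $B$ starting at the identity, and let $f(x)$ be the gain of the track of $x$ under $H$. The function $f$ is continuous, and positive on $A$. Hence $\{f\le0\}$ is a compact subset of $B\setminus A$, and so is the union $C$ of the orbits that meet it. Choose a continuous function $\lambda\colon B\to\R$ that vanishes on a neighborhood of $A$, with $a\lambda\ge0$ everywhere and $a\lambda>\max|f|$ on $C$.

First move each $x\in B\setminus A$ along the path $(\rho_{s\lambda(x)}(x))_{0\le s\le 1}$, keeping $A$ fixed. This is a homotopy of $B$, because $\lambda$ vanishes near $A$. Then apply $H$. If the first stage takes $x$ to $x'$, the total gain is $a\lambda(x)+f(x')$. For $x\in C$ this is positive by the choice of $\lambda$. For $x\notin C$ it is positive because $x'\notin C$, and so $f(x')>0$.
\end{proof}

\section{Symmetric automorphism groups}\label{sec:gps}

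Fix $n\ge2$ and a basis $x_1,\dots,x_n$ of $F_n$, and write $[n]=\{1,\dots,n\}$. For $i\ne j$, let $\alpha_{i,j}$ be the automorphism that sends $x_i$ to $x_j^{-1}x_ix_j$ and fixes the other basis elements. McCool \cite{mcc86} showed that $\pgroup_n$ has a presentation on these generators in which all relators are commutators. A character $\chi$ of $\pgroup_n$ is therefore given by $n(n-1)$ arbitrary real numbers
\[
a_{i,j}=\chi(\alpha_{i,j}).
\]
It is positive if all $a_{i,j}>0$, and negative if all $a_{i,j}<0$. In either case it satisfies
\begin{equation}\label{eq:cond}
\sum_{i\in I}a_{i,j}\ne0\qquad\text{for all $j\in[n]$ and all non-empty $I\subseteq[n]\setminus\{1,j\}$.}
\end{equation}
Thus Theorem~A is contained in the following statement, which is what we will prove.

\begin{theorem}\label{thm:main}
If $\chi$ satisfies \eqref{eq:cond}, then $[\chi]\in\Sigma^{n-2}(\pgroup_n)\setminus\Sigma^{n-1}(\pgroup_n)$.
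\end{theorem}

\section{The space of cactus graphs}\label{sec:space}

We work in the torus $(\R/\Z)^{n(n-1)}$, with coordinates $\theta_{i,j}$ for $i\ne j$. Let $e_{i,j}$ be the corresponding basis of $\Z^{n(n-1)}$.

Let $T$ be a rooted tree with vertex set $[n]$. For a non-root vertex $c$, let $p(c)$ be its parent, let $I_c$ consist of $c$ and all its descendants, and put
\[
v_c=\sum_{i\in I_c}e_{i,p(c)}.
\]
These $n-1$ vectors have disjoint supports, so
\[
X_T=\Bigl\{\sum_c u_cv_c \Bigm| u_c\in\R/\Z\Bigr\}
\]
is an $(n-1)$-torus with coordinates $u_c$. Explicitly, its points satisfy
\begin{equation}\label{eq:coords}
\theta_{i,j}=\begin{cases}
u_c&\text{if $i\in I_c$ for a child $c$ of $j$,}\\
0&\text{if $i$ is not a descendant of $j$.}
\end{cases}
\end{equation}

\begin{definition}[Space of cactus graphs]
Let $X$ be the union of the tori $X_T$, over all rooted trees $T$ on $[n]$.
\end{definition}

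To picture a point of $X_T$, take $n$ copies of $\R/\Z$ and glue the point $0$ of the $c$th copy to the point $u_c$ of the $p(c)$th copy. The result is a cactus graph, based at the point $0$ of the root copy.

\begin{cit}[\cite{gri13}]\label{cit:griffin}
The space $X$ is aspherical, and $\pi_1(X,0)\cong\pgroup_n$, with the loop $(ue_{i,j})_{0\le u\le1}$ corresponding to $\alpha_{i,j}$.
\end{cit}

In the numbering of the arXiv version of \cite{gri13}, Proposition~2.2 identifies $X$ with the moduli space of cactus products of $n$ circles (our $\theta_{i,j}$ is called $y_{ji}$ there). Asphericity is the first main theorem, and the fundamental group is given by Theorems~5.2 and~5.3; see also Section~2.3 there. This is the based form of Collins's contractibility theorem \cite{col89}, which is also the starting point of \cite{zar18}.

Cutting $(\R/\Z)^{n(n-1)}$ along the subtori $\theta_{i,j}=0$ and $\theta_{i,j}=\theta_{k,j}$ gives a finite CW-structure in which every $X_T$ is a subcomplex. Thus $X$ is a finite complex of dimension $n-1$.

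The inclusion of $X$ in the torus lifts to a map $\tilde\theta\colon\tX\to\R^{n(n-1)}$, and the deck transformation $\alpha_{i,j}$ adds $e_{i,j}$ to $\tilde\theta$. Hence $h=\sum a_{i,j}\tilde\theta_{i,j}$ is a height function for $\chi$, and we use it from now on. For $\theta\in X_T$ and $u\in\R$,
\begin{equation}\label{eq:gain}
\text{the path $(\theta+suv_c)_{0\le s\le1}$ has gain }\ u\sum_{i\in I_c}a_{i,p(c)}.
\end{equation}

\section{A shelling by tori}\label{sec:shelling}

\subsection{Ordering the trees}

\begin{definition}[Free/bound]
A non-root vertex $c$ of $T$ is \emph{free} if it is a child of the root and $1\notin I_c$. Every other non-root vertex is \emph{bound}. Let $U_T$ be the set of points of $X_T$ at which $u_c\ne0$ for all bound $c$.
\end{definition}

If the root is $1$ then all its children are free, and we put $w(T)=0$. Otherwise the root has exactly one bound child $c$, and we put $w(T)=|I_c|$. Let $\ell(T)$ be the sum of the distances from the vertices to the root. List the rooted trees on $[n]$ as $T_1,\dots,T_N$ so that the pairs $(w,\ell)$ are lexicographically non-decreasing, and set
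\[
A_0=\emptyset,\qquad A_k=X_{T_1}\cup\dots\cup X_{T_k}.
\]

\begin{proposition}[Shelling]\label{prop:shelling}
For $1\le k\le N$ we have $A_k\setminus A_{k-1}=U_{T_k}$.
\end{proposition}

\begin{proof}
We first show that each $\theta\in X_T\setminus U_T$ lies in $X_{T'}$ for an earlier tree $T'$. Choose a bound vertex $c$ with $u_c=0$, and let $j=p(c)$. Primes will refer to $T'$.

If $j$ is not the root, form $T'$ by making $c$ a child of $p(j)$ instead of $j$. Then $v_j=v'_j+v'_c$, and $v_b=v'_b$ for $b\ne c,j$. Since $u_c=0$, this gives $\theta\in X_{T'}$. The sets $I_b$ for the children $b$ of the root are unchanged, except that one of them may split in two, so $w(T')\le w(T)$. Also $\ell(T')<\ell(T)$, so $T'$ is earlier.

If $j$ is the root, then $1\in I_c$. Let $T'$ be the same tree rooted at $c$. Then $v_b=v'_b$ for $b\ne c,j$, so again $\theta\in X_{T'}$. The bound child of the new root, if there is one, is a child of $c$ in $T$. Hence $w(T')<|I_c|=w(T)$, and $T'$ is earlier.

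By induction on $k$ it follows that $A_k=U_{T_1}\cup\dots\cup U_{T_k}$. It remains to see that these sets are disjoint, that is, that a point $\theta\in U_T$ determines $T$. Let $r$ be the root of $T$. By \eqref{eq:coords} and the definition of $U_T$, whenever $i=1$ or $j\ne r$ we have
\begin{equation}\label{eq:read}
\theta_{i,j}\ne0\iff\text{$i$ is a descendant of $j$.}
\end{equation}
Taking $i=1$, we see that $\theta$ determines the set $P$ of vertices on the path from $1$ to $r$. Every $i\in P\setminus\{r\}$ is bound, so has $\theta_{i,p(i)}\ne0$. Thus $r$ is determined as the only $i\in P$ with $\theta_{i,j}=0$ for all $j$. Now \eqref{eq:read} gives the descendants of every other vertex, and these determine $T$.
\end{proof}

A tree has no free vertex exactly when $w$ takes its largest value $n-1$. This happens, for instance, for a path with the root at one end and $1$ at the other. So the trees that have a free vertex are $T_1,\dots,T_q$ for some $0<q<N$.

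For $k>q$, consider the map
\[
\Phi_k\colon[0,1]^{n-1}\to X_{T_k},\qquad (u_c)\mapsto\sum_c u_cv_c.
\]
By Proposition~\ref{prop:shelling} it sends the open cube homeomorphically onto $A_k\setminus A_{k-1}$, and the boundary into $A_{k-1}$. In other words, $A_k$ is obtained from $A_{k-1}$ by attaching one $(n-1)$-cell.

\begin{remark}
For $n=3$ the three trees rooted at $1$ contribute a torus and two annuli, the stars rooted at $2$ and $3$ contribute two more annuli, and the other four trees contribute disks. In general Cayley's formula gives $N-q=(n-1)^{n-1}$. Each of the first $q$ pieces has a circle factor, so $X$ has Euler characteristic $(1-n)^{n-1}$, in agreement with \cite{mm04}. We do not use this.
\end{remark}

\subsection{Proof of Theorem~A}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\le q$, and let $c$ be a free vertex of $T_k$. Translation by $uv_c$ changes only the coordinate $u_c$, so it defines an action of $\R/\Z$ on $U_{T_k}=A_k\setminus A_{k-1}$. Since $1\notin I_c$, the sum in \eqref{eq:gain} is non-zero by \eqref{eq:cond}. Lemma~\ref{lem:rotate} and induction on $k$ now show that $A_q$ rises.

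Let $Y$ be the preimage of $A_q$ in $\tX$. The contractible space $\tX$ is obtained from $Y$ by attaching $(n-1)$-cells, in $N-q$ stages. Attaching such cells does not change $\pi_i$ for $i\le n-3$, so $Y$ is $(n-3)$-connected. By Lemma~\ref{lem:push}(2), $[\chi]\in\Sigma^{n-2}(\pgroup_n)$.

Suppose for a contradiction that $[\chi]\in\Sigma^{n-1}(\pgroup_n)$. Choose $s\le0$ such that every map $S^{n-2}\to\tX_{\ge0}$ is null-homotopic in $\tX_{\ge s}$. Lift $\Phi_{q+1}$ to a map $\Phi\colon[0,1]^{n-1}\to\tX$. Its restriction $\partial\Phi$ to the boundary lands in $Y$. In the image of the open cube, choose a point $z$ outside the $(n-2)$-skeleton of $\tX$. Then $z\notin Y$, and $\tX$ is an $(n-1)$-manifold near $z$. After moving $\Phi$ and $z$ by a deck transformation we may assume that $h(z)<s$.

By Lemma~\ref{lem:push}(1), the sphere $\partial\Phi$ can be pushed within $Y$ into $Y_{\ge0}$. It can then be contracted in $\tX_{\ge s}$. Neither step meets $z$, so $\partial\Phi$ bounds a disk in $\tX\setminus\{z\}$. Gluing this disk to $\Phi$ gives a map $S^{n-1}\to\tX$ that hits $z$ exactly once and is a local homeomorphism there. Its class in $H_{n-1}(\tX)$ therefore maps to a generator of $H_{n-1}(\tX,\tX\setminus\{z\})\cong\Z$. This is impossible, since $\tX$ is contractible.
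\end{proof}

This proves Theorem~A. It also yields parts (a) and (b) of \cite[Theorem~1.1]{ez25}.

\begin{corollary}[Ershov--Zaremsky]
For $n\ge2$, the set $\Sigma^{n-2}(\pgroup_n)$ is dense in $S(\pgroup_n)$, and $\Sigma^{n-1}(\pgroup_n)$ is empty.
\end{corollary}

\begin{proof}
Condition \eqref{eq:cond} excludes only finitely many hyperplanes, so the classes satisfying it are dense. They lie in $\Sigma^{n-2}(\pgroup_n)$ and miss $\Sigma^{n-1}(\pgroup_n)$, which is open by Citation~\ref{cit:sigma}.
\end{proof}

\section{Proof of Theorem~B}\label{sec:B}

As in \cite{zar18}, the passage to $\group_n$ is a finite index argument.

\begin{proof}[Proof of Theorem~B]
We have $\group_n=\pgroup_n\rtimes S_n$, where $S_n$ permutes the basis of $F_n$, and so permutes the $\alpha_{i,j}$ transitively by conjugation. The characters of $\group_n$ thus correspond under restriction to the characters of $\pgroup_n$ with all $a_{i,j}$ equal. Hence $S(\group_n)=S^0$, and every non-zero character $\chi$ restricts to a positive or negative one.

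The subgroup $\pgroup_n$ has finite index and a finite classifying space, so $\group_n$ has type $\F_m$ for all $m$. Any complex and height function used for $\group_n$ in Definition~\ref{def:sigma} can also be used for $\pgroup_n$. So $[\chi]\in\Sigma^m(\group_n)$ if and only if the class of its restriction lies in $\Sigma^m(\pgroup_n)$. Theorem~A now gives $\Sigma^{n-2}(\group_n)=S^0$ and $\Sigma^{n-1}(\group_n)=\emptyset$, and Citation~\ref{cit:sigma} gives the statement about $\group_n'$.
\end{proof}

\end{document}
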